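# Nondegenerate nodal Yamabe solutions of maximal rank in every dimension, and their Morse index

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sign-changing solutions of the Yamabe equation on $S^n$, $n\ge3$, that concentrate along any number of mutually orthogonal great circles. We prove that they exist and are nondegenerate in the sense of Duyckaerts–Kenig–Merle, and we compute their Morse index exactly. For one circle this gives the theorem of Musso and Wei without its extra hypothesis, together with the index. For the largest number of circles it gives nondegenerate solutions of maximal rank in every dimension, which answers a question of Medina, Musso and Wei.

## 1. Introduction

Let $n\ge 3$ and put
$$\nu=\tfrac{n-2}2,\quad p=\tfrac{n+2}{n-2},\quad \gamma=\tfrac{n(n-2)}4,\quad f(t)=|t|^{p-1}t,\quad P=1-\gamma^{-1}\Delta_{S^n}.$$
Stereographic projection identifies the problem $-\Delta u=\gamma f(u)$, $u\in\mathcal D^{1,2}(\mathbb R^n)$, with
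$$Pu=f(u)\quad\text{on }S^n. \tag{1.1}$$

Let $\mathfrak g$ be the Lie algebra of conformal vector fields of $S^n$. Its dimension is $N_*=(n+1)(n+2)/2$. If $u$ solves (1.1) and $X\in\mathfrak g$, then $X\cdot u=Xu+\frac\nu n(\operatorname{div}X)u$ lies in the kernel of $\mathcal L=P-f'(u)$.

The *rank* of $u$ is $\dim(\mathfrak g\cdot u)$, and it is *maximal* if it equals $N_*$. Following [DKM], $u$ is *nondegenerate* if $\ker\mathcal L=\mathfrak g\cdot u$. The *Morse index* $\operatorname{ind}(u)$ is the number of negative eigenvalues of $\mathcal L$, counted with multiplicity.

### Previous results

Del Pino, Musso, Pacard and Pistoia [dMPP1] constructed the *crown solutions*, made of one positive bubble and a ring of $k$ negative ones. For $n\ge4$ they also constructed solutions concentrating on linked great circles [dMPP2].

* Musso and Wei [MW] proved that the crowns are nondegenerate, of rank $3n$, provided that $g(x)=\sum_{l\ge1}l^{-n}(1-\cos lx)$ satisfies
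$$g''<\frac{n-2}{n-1}\,\frac{(g')^2}{g}\quad\text{on }(0,\pi). \tag{1.2}$$
They checked (1.2) numerically up to $n=48$ and remarked that otherwise one can pass to a subsequence in $k$.
* Medina, Musso and Wei [MMW] obtained nondegenerate solutions with two orthogonal rings for $n\ge4$. Their rank is $5n-5$, which is maximal when $n=4$. They expected further rings to give nondegenerate solutions of maximal rank in all even dimensions, and they stated the odd-dimensional case as an open question.
* Medina and Musso [MM] and Li and Sun [LiS] constructed double crowns of rank $4n-2$, which is maximal when $n=3$. Liu and Sun [LS] proved that these are nondegenerate for $n\ge4$, and they announce the case $n=3$ as forthcoming. They note that their method could also treat the single crown.
* Neves and Pistoia [NP] proved the nondegeneracy of a solution of rank $(n+1)(n+5)/4<N_*$ in large odd dimensions.

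Thus, to my knowledge, nondegenerate solutions of maximal rank had been obtained only for $n=4$, and the Morse index of the ring solutions had not been computed.

### Results

Fix an integer $J$ with $1\le J\le (n+1)/2$, and put $q=n+1-2J$. For $1\le i\le J$, let $C_i\subset S^n$ be the unit circle of the $(x_{2i-1},x_{2i})$-plane, and let $\Xi_i\subset C_i$ be the set of $k_i$-th roots of unity. Put $\Xi=\bigcup_i\Xi_i$. Let $G\subset O(n+1)$ be the product of the dihedral groups of these $J$ polygons and the group of sign changes of the last $q$ coordinates.

The positive solutions of (1.1) are
$$U_{\mu,\xi}(x)=\Big(\frac{\mu}{1-\sqrt{1-\mu^2}\;x\cdot\xi}\Big)^{\nu},\qquad 0<\mu\le1,\ \xi\in S^n .$$
Given $\mu_1,\dots,\mu_J$, write $U_\xi=U_{\mu_i,\xi}$ for $\xi\in\Xi_i$, and set
$$W=1-\sum_{\xi\in\Xi}U_\xi,\qquad t_i=\mu_i^\nu\sum_{l=1}^{k_i-1}\Big(1-\cos\frac{2\pi l}{k_i}\Big)^{-\nu}.$$

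**Theorem 1.** *Let $n\ge3$ and $1\le J\le(n+1)/2$. There are $k_*$ and $\epsilon_*>0$ such that the following hold for all $k_1,\dots,k_J\ge k_*$.*

**(a)** *There are $\mu_1,\dots,\mu_J$ and a $G$-invariant solution $u$ of (1.1) with*
$$\max_i|t_i-1|\le\epsilon_*,\qquad |u-W|\le\epsilon_*\Big(1+\sum_{\xi}U_\xi\Big). \tag{1.3}$$
*They can be chosen so that $t_i\to1$ and $\|u-W\|_\infty\to0$ as $\min_ik_i\to\infty$.*

**(b)** *Every $G$-invariant solution satisfying (1.3) is nondegenerate, and*
$$\dim\ker\mathcal L=N_*-\frac{q(q-1)}2,\qquad \operatorname{ind}(u)=1+2\sum_{i=1}^Jk_i+J(n+2J-3).$$

No relation between the $k_i$ is required. The choice $J=\lfloor (n+1)/2\rfloor$ gives $q\le1$, and hence the following.

**Corollary 2.** *In every dimension $n\ge3$ there are nondegenerate sign-changing solutions of maximal rank with arbitrarily large energy.*

**Corollary 3.** *For every $n\ge3$ and all large $k$, the crown solution of [dMPP1] is nondegenerate, has rank $3n$, and has Morse index $2k+n$.*

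Corollary 3 is the case $J=1$. The crown is $G$-invariant, since the Kelvin transform is the reflection in $x_{n+1}$, and it has $t_1\to1$. On the sphere its error term has the form $\psi+\sum_\xi\phi_\xi$ with $|\psi|=o(1)$ and $|\phi_\xi|\le o(1)U_\xi$; see [dMPP1] and [MW, §2]. So (1.3) holds.

The main new assertions are the nondegeneracy for $J\ge3$ and for $(n,J)=(3,2)$, hence Corollary 2 for $n\ne4$, and the index formula for every $J$.

### Method

The ansatz and the Fourier decomposition along a ring come from [dMPP1, MW, MMW], but the proof of Theorem 1 does not use the results of those papers. We first count the eigenvalues of the linearized operator near zero. We then exhibit so many positive and negative directions that only the conformal kernel is left.

The most delicate modes tilt one ring relative to another, and we never estimate them. Instead we use the classical fact that a sign-changing Jacobi field forces a negative Dirichlet eigenvalue, as in [AP].

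## 2. Notation and elementary estimates

We work along an arbitrary sequence with $\min_i k_i\to\infty$ and $t_i\in[\frac12,2]$, and we pass to subsequences freely. Constants in $\lesssim$ and $\asymp$, the constants $c>0$, and the terms $o(1)$ are uniform in the indices $l,m$ below. Put $r=\frac{2n}{n+2}$ and $\beta=\frac{19}{10}$. The kernel of $P^{-1}$ is a positive multiple of $|x-y|^{2-n}$.

Put $V_\xi=pU_\xi^{p-1}$, $\mathcal V_i=\sum_{\xi\in\Xi_i}V_\xi$ and $\mathcal V=\sum_i\mathcal V_i$. For $\xi\in\Xi_i$, let $B_\xi$ be the ball of centre $\xi$ and radius $1/k_i$. Let $\mathcal B$ be the union of all these balls.

When one ring is fixed, we drop the index $i$. We label its points $\xi_l$, $l\in\mathbb Z/k$, with angles $\theta_l=2\pi l/k$. We write $U_l,V_l,B_l$ accordingly, and
$$\alpha=\mu^\nu,\quad \sigma=k\alpha,\quad \rho_l=\mu+\operatorname{dist}(\cdot,\xi_l),\quad d_l=|\xi_l-\xi_0|,$$
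$$K(\theta)=(1-\cos\theta)^{-\nu},\qquad S=\sum_{l\ne0}K(\theta_l)\asymp\sum_{l\neq0} d_l^{2-n}.$$
Then $S\asymp k^{n-2}$ if $n\ge4$, and $S\asymp k\log k$ if $n=3$. Since $\alpha S\asymp1$,
$$\frac{k^{2-n}}{\log k}\lesssim\alpha\lesssim k^{2-n},\qquad \frac1{k\log^2k}\lesssim k\mu\lesssim\frac1k,\qquad\sigma\to0, \tag{2.1}$$
$$U_l\asymp\alpha\rho_l^{2-n}\lesssim(k\rho_l)^{2-n},\qquad V_l\asymp\mu^2\rho_l^{-4}\lesssim(k\rho_l)^{-4}. \tag{2.2}$$

Hence $\sum_\xi U_\xi$ and $\mathcal V$ are bounded outside $\mathcal B$, and they tend to zero locally uniformly off the circles. They are also bounded on the doubled ball $2B_\xi$ once the term indexed by $\xi$ is removed. Moreover
$$\int_{B_0}(1+V_0)=o(\alpha/k), \tag{2.3}$$
because this integral is $O(\alpha^2)$ for $n=3$ and $O(k^{-n}\log k)$ for $n\ge4$.

Define
$$\Theta'=\sum_l(k\rho_l)^{\beta-4}\mathbf 1_{B_l},\qquad \Theta=k\sum_l(k\rho_l)^{\beta-5}\mathbf 1_{B_l}.$$
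For $s\ne n$ we have $\int_{B_0}(k\rho_0)^{-s}\lesssim k^{-n}(1+(k\mu)^{n-s})$. Thus
$$\|\Theta\|_r^2+\|\Theta'\|_2^2\lesssim k^{1-n+2/n}\big(1+(k\mu)^{n-4.2}\big),\qquad \int_{B_0}\Theta\lesssim k^{1-n}\big(1+(k\mu)^{n-3.1}\big).$$
Using (2.1), we obtain
$$\|\Theta\|_r^2+\|\Theta'\|_2^2\lesssim k^{3-n-\frac1{10}},\qquad\int_{B_0}\Theta\lesssim\alpha k^{-1/2},\qquad (k\rho_0)^{-4}\lesssim\Theta\ \text{ on }B_0. \tag{2.4}$$

Finally, $\mu^\nu U_0(\exp_{\xi_0}\mu y)\to\mathbf U(y)=(2/(1+|y|^2))^\nu$ locally on $\mathbb R^n$. We use the following standard fact.

**Lemma 4.** *Suppose that $-\Delta z=\gamma p\mathbf U^{p-1}z$ on $\mathbb R^n$ and $|z|\lesssim(1+|y|)^\beta$. Then $z$ is a linear combination of $\nu\mathbf U+y\cdot\nabla \mathbf U$ and the $\partial_j\mathbf U$. In particular $z\to0$ at infinity, and $z\equiv0$ if $z(0)=0$ and $\nabla z(0)=0$.*

*Proof.* Expand $z$ in spherical harmonics. In each degree $\ell$, the radial solution that is regular at $0$ is unique up to a factor. For $\ell=0,1$ this gives the listed functions.

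For $\ell\ge2$ the exponents at infinity are $\ell>\beta$ and $2-n-\ell$, so the component has finite energy. On $S^n$ it then solves $Pz=pz$, so it is a linear function. Linear functions have no component with $\ell\ge2$. ∎

## 3. Existence

We have $P^{-1}V_l\lesssim\mu/\rho_l$. For $n=3$ this is a direct computation, and for $n\ge4$ it follows from $V_l\lesssim\mu\rho_l^{-3}$. At any point, the sum of these bounds over all $\xi\in\Xi$ except a nearest one is $O(\sum_i\mu_ik_i\log k_i)=o(1)$. In particular $P^{-1}\mathcal V\lesssim1$.

Call a sequence of functions $h$ *negligible* if $h\to0$ a.e. and, for each $\eta>0$, eventually $|h|\le\eta\mathcal V+C_\eta$. In that case $|h|\le\eta\mathcal V+\min(|h|,C_\eta)$, so $\|P^{-1}|h|\|_\infty\to0$.

The functions
$$f'(W)-p-\mathcal V\qquad\text{and}\qquad \mathcal E=f(W)-PW-\sum_i(1-t_i)\mathcal V_i$$
are negligible. This only needs checking on a ball $B_0$. There $W=-U_0+h$, with $h$ bounded and $h=1-t+o(1)+O(k\rho_0)$. For bounded $\tilde h$ we have $|f'(-U_0+\tilde h)-V_0|\le\eta V_0+C_\eta$. Hence $f(W)+U_0^p=V_0h+O(\eta V_0+C_\eta)$. Since $k\rho_0V_0\lesssim V_0^{3/4}$ by (2.2), the claim follows.

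Let $C_G$ be the space of continuous $G$-invariant functions, and let $C_G^0$ be the subspace of those vanishing on $\Xi$. It has codimension $J$. So the operator
$$\mathcal A:C_G^0\times\mathbb R^J\to C_G,\qquad \mathcal A(\phi,a)=\phi-P^{-1}\Big(f'(W)\phi+\sum_ia_i\mathcal V_i\Big)$$
is Fredholm of index zero.

**Lemma 5.** *Eventually $\mathcal A$ is invertible, and $\|\mathcal A^{-1}\|\lesssim1$.*

*Proof.* Otherwise there are $(\phi,a)$ with $\|\phi\|_\infty+|a|=1$ and $\mathcal A(\phi,a)\to0$. Then, uniformly on $S^n$,
$$\phi=pP^{-1}\phi+\sum_\xi\phi_\xi+o(1),\qquad\phi_\xi=P^{-1}\big(V_\xi(\phi+a_i)\big)\quad(\xi\in\Xi_i).$$
Along a subsequence, $pP^{-1}\phi$ converges uniformly to some $\phi_\infty$. Also $\sum\phi_\xi\to0$ off the circles. Hence $P\phi_\infty=p\phi_\infty$, so $\phi_\infty$ is linear. Since $G$-invariant functions are orthogonal to linear ones, $\phi_\infty=0$.

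Fix a ring and let $\xi=\xi_0$. The functions $\phi_\xi(\exp_\xi\mu y)$ converge in $C^1_{\rm loc}$ to some $z$ with $|z|\lesssim(1+|y|)^{-1}$. The functions $\phi(\exp_\xi\mu y)$ have the same locally uniform limit. Therefore $z(0)=0$ and $-\Delta z=\gamma p\mathbf U^{p-1}(z+a_i)$. Also $\nabla z(0)=0$, because the stabilizer of $\xi$ in $G$ fixes no nonzero tangent vector.

Lemma 4, applied to $z+a_i$, gives $a_i=0$ and then $z=0$. Together with $|\phi_\xi|\lesssim\mu/\rho_0$, this shows that $\sum\phi_\xi\to0$ uniformly. So $(\phi,a)\to0$, a contradiction. ∎

*Proof of Theorem 1(a).* Put $\mathcal R(\phi)=f(W+\phi)-f(W)-f'(W)\phi$. For $\|\phi\|_\infty\le1$,
$$|f'(W+\phi)-f'(W)|\lesssim\|\phi\|_\infty^{\min(1,p-1)}(1+\mathcal V).$$
So $(\phi,a)\mapsto\mathcal A^{-1}P^{-1}(\mathcal E+\mathcal R(\phi))$ is a contraction of a small fixed ball. Its fixed point depends continuously on $t\in[\frac12,2]^J$. It is $o(1)$ uniformly in $t$, since the sequence was arbitrary.

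The function $u=W+\phi$ satisfies
$$Pu-f(u)=\sum_i(a_i(t)+t_i-1)\mathcal V_i .$$
Brouwer's theorem gives $t$ with $t_i=1-a_i(t)$ for all $i$. ∎

The rest of the paper proves (b). Arguing by contradiction, it suffices to prove its conclusions eventually along any sequence of $G$-invariant solutions with $\min k_i\to\infty$ that satisfy (1.3) with $o(1)$ in place of $\epsilon_*$.

## 4. The solution near a bubble

We have $-u(\xi_0)=(1+o(1))U_0(\xi_0)$. Change each $\mu_i$ by a factor $1+o(1)$ so that $u(\xi)=-U_\xi(\xi)$ for all $\xi\in\Xi$. This changes each $U_\xi$ by a uniform factor $1+o(1)$, so the hypotheses persist.

The solution $u$ is bounded outside $\mathcal B$ and tends to $1$ off the circles. Since $\int U_l^p\lesssim\alpha$, both $u$ and $f(u)$ tend to $1$ in $L^1$. Elliptic estimates give
$$\mu^\nu u(\exp_{\xi_0}\mu y)\to-\mathbf U(y)\quad\text{in }C^1_{\rm loc}. \tag{4.1}$$

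**Lemma 6.** *On $B_0$ we have $|u+U_0|\lesssim(k\rho_0)^\beta$.*

*Proof.* Put $v=u+U_0$. On $2B_0$ we have $|v|\le C+o(1)U_0$ and $Pv=hv$, where
$$0\le h=\int_0^1f'(-U_0+\tau v)\,d\tau\lesssim1+V_0 .$$
Also $v(\xi_0)=0$, and $\nabla v(\xi_0)=0$ by symmetry.

Suppose that $\omega=\max_{\overline{B_0}}|v|(k\rho_0)^{-\beta}\to\infty$. Let $s$ be the value of $\rho_0$ at a maximum point. By (2.2), $v$ is bounded wherever $k\rho_0$ is bounded below. Hence $ks\to0$.

If $s/\mu$ stays bounded, then $v(\exp_{\xi_0}\mu y)/(\omega(k\mu)^\beta)$ converges in $C^1_{\rm loc}$ to a nonzero $z$ as in Lemma 4, with $z(0)=0$ and $\nabla z(0)=0$. This is impossible.

If $s/\mu\to\infty$, then $v(\exp_{\xi_0}sy)/(\omega(ks)^\beta)$ converges on $\mathbb R^n\setminus\{0\}$ to a nonzero harmonic function bounded by $|y|^\beta$. The singularity is removable and $1<\beta<2$, so this contradicts Liouville's theorem. ∎

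Put $V=f'(u)$. Where $U_0$ is large, $|V-V_0|\lesssim U_0^{p-2}|u+U_0|$. On the rest of $B_0$, $V-V_0$ is bounded. So (2.2) and Lemma 6 give, on $B_0$,
$$|V-V_0|\lesssim(k\rho_0)^{\beta-3},\qquad |V-V_0|U_0+|f(u)+U_0^p|\lesssim\Theta',\qquad V\lesssim1+V_0\lesssim(k\rho_0)^{-4}. \tag{4.2}$$
Outside $\mathcal B$, $V$ is bounded. By (2.3) and (2.4), $\int_{\mathcal B}V\to0$ and $\|V\|_r\lesssim1$.

## 5. The spectrum near zero

Give the complex space $H=H^1(S^n)$ the inner product $\langle\phi,\psi\rangle=\int\bar\psi P\phi$, with norm $\|\cdot\|$. Put
$$L=P^{-1}\mathcal L,\qquad Q(\phi,\psi)=\langle L\phi,\psi\rangle,\qquad Q(\phi)=Q(\phi,\phi).$$
Sobolev's inequality gives $\|L\phi\|\lesssim\|\mathcal L\phi\|_r$. It also shows that $\mathcal K_h\phi=P^{-1}(h\phi)$ satisfies $\|\mathcal K_h\|\lesssim\|h\|_{n/2}$. Note that $L=I-\mathcal K_V$.

By conformal invariance, each $\mathcal K_{V_\xi}$ is unitarily equivalent to $\mathcal K_p=pP^{-1}$. So its largest eigenvalue is $p$, with eigenfunction $U_\xi$. The next is $1$, and its eigenspace $\mathcal Z_\xi$ is spanned by the $n+1$ parameter derivatives of $U_\xi$. The other eigenvalues are at most a fixed number less than $1$.

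Consider the following external direct sums, with their natural $G$-action:
$$\mathcal M_-=\mathbb C1\oplus\bigoplus_\xi\mathbb CU_\xi,\qquad\mathcal M_0=\{\text{linear functions}\}\oplus\bigoplus_\xi\mathcal Z_\xi .$$

**Lemma 7.** *There is a decomposition $H=E_-\oplus E_0\oplus E_+$ into spectral subspaces of $L$, with $L\le-c$ on $E_-$ and $L\ge c$ on $E_+$. As representations of $G$, $E_-\cong\mathcal M_-$ and $E_0\cong\mathcal M_0$. Moreover $\|L\|\lesssim1$.*

*Proof.* Let $\tilde V=p+\sum V_\xi\mathbf 1_{B_\xi}$. By (4.2) on $\mathcal B$ and dominated convergence outside $\mathcal B$, we have $\|V-\tilde V\|_{n/2}\to0$.

We use a Birman–Schwinger factorization. Define $R_\circ\phi=\sqrt p\,\phi\in L^2(S^n)$ and $R_\xi\phi=V_\xi^{1/2}\phi|_{B_\xi}\in L^2(B_\xi)$. Put $R'=(R_\xi)_{\xi}$ and $R=(R_\circ,R')$. Then $R^*R=\mathcal K_{\tilde V}$. We claim that $RR^*$ is within $o(1)$ of its block diagonal in operator norm.

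* Within a ring, the Hilbert–Schmidt bound gives $\|R_{\xi_0}R_{\xi_l}^*\|\lesssim d_l^{2-n}\int_{B_0}V_0$. By (2.3), the sum over $l\ne0$ is $o(1)$, so Schur's test applies.
* The block joining two whole rings has norm $\lesssim\sum_\xi\int_{B_\xi}V_\xi=o(1)$.
* The first two points show that $R'$ is uniformly bounded. Also $\|R'\phi\|\to0$ for smooth $\phi$, and hence for each $\phi\in H$. Since $R_\circ^*$ is a fixed compact operator, $\|R'R_\circ^*\|\to0$.

Finally, $R_\xi^*R_\xi=\mathcal K_{V_\xi}+o(1)$, because $\|V_\xi\|_{L^{n/2}(S^n\setminus B_\xi)}\to0$.

All these constructions are $G$-equivariant. Apply the min–max principle on each isotypic component. It shows that the ordered eigenvalues of $\mathcal K_V$ there are uniformly within $o(1)$ of those of $\mathcal K_p\oplus\bigoplus_\xi\mathcal K_{V_\xi}$. ∎

Let $\Pi$ be the orthogonal projection onto $E_0$, and put $\widehat Q(\phi,\psi)=Q(\Pi\phi,\Pi\psi)$. Lemma 7 gives
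$$|\widehat Q(\phi,\psi)-Q(\phi,\psi)|\lesssim\|L\phi\|\,\|L\psi\|. \tag{5.1}$$

## 6. The modes of one ring

Fix a ring, lying on the circle $C$. The space $\mathcal Z_{\xi_l}$ is spanned by:

* the dilation $D_l=\alpha\,\partial_\alpha U_l$;
* the derivative $T_l$ of $U_l$ with respect to the angle of its centre;
* the derivatives $N_l^e$ of $U_l$ with respect to its centre, in directions $e$ orthogonal to the plane of $C$.

We extend $N_l^e$ complex-linearly in $e$, and we take $|e|=1$ in estimates. We say that $D$ has *order* $0$ and that $T$ and $N^e$ have order $1$. If $Z$ is one of these, of order $a$, then
$$PZ_l=V_lZ_l,\qquad|\nabla^jZ_l|\lesssim\alpha\rho_l^{2-n-a-j}.$$
The reflection $\theta\mapsto-\theta$ sends $D_l,T_l,N_l^e$ to $D_{-l},-T_{-l},N^e_{-l}$.

For $-k/2<m\le k/2$ put $M=\max(1,|m|)$ and
$$Z^m=\sum_le^{\mathrm im\theta_l}Z_l,\qquad Y^m=D^m+\frac{T^m}{\mathrm i(n-2)m}\quad(m\ne0).$$
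This section proves the following.

**Proposition 8.** *Eventually:*

1. *$\widehat Q(\psi)\le-c\sigma$ when $\psi$ is $D^0$, $N^{e,0}$, or $T^m$ with $m\ne0$.*
2. *$\widehat Q(\psi)>0$ when $\psi$ is $Y^m$ with $m\ne0$, or $N^{e,m}$ with $|m|\ge2$.*

Dimension three needs extra precision. For $n=3$ we have $\sigma\asymp1/\log k$, and we put
$$\delta=k^{-1/4},\qquad F=\{\operatorname{dist}(\cdot,C)\ge\delta\},\qquad Q^F(\phi,\psi)=Q(\phi,\psi)+\int_FV\phi\bar\psi .$$

### 6.1. Residuals

**Lemma 9.** *If $Z$ has order $a$, then*
$$\|\mathcal LZ^m\|_r^2\lesssim M^{2a}k^{3-n-\frac1{10}}+\sigma^2,\qquad\|\mathcal LZ^m\|_1\lesssim M^a\sigma .$$
*If $n=3$ and $\psi$ is $Y^m$ or $T^0$, then $|\psi|\lesssim\alpha$ on $F$ and $\|\mathcal L\psi\|_r\lesssim k^{-1/60}$. For $n=3$, $T^0$ is also $O(\alpha)$ in $C^3$ at any fixed distance from $C$.*

*Proof.* We have $\mathcal LZ^m=\sum_le^{\mathrm im\theta_l}(V_l-V)Z_l$.

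On $B_0$, the term $l=0$ is $O(\Theta)$ by (4.2), and $\sum_{l\ne0}V_l|Z_l|\lesssim k\lesssim\Theta$. Let $h=\sum_{l\ne0}e^{\mathrm im\theta_l}Z_l$. If $a=0$, then $|h|\lesssim1$ on $B_0$. If $a=1$, then $|\nabla h|\lesssim k^2$ on $B_0$. Since $N_l^e(\xi_0)=0$ and $T_l(\xi_0)$ is odd in $l$, we also have in this case
$$|h(\xi_0)|\lesssim\alpha\sum_{l\ne0} d_l^{1-n}|\sin m\theta_l|\lesssim M .$$
Thus $V|h|\lesssim(M^a+k^2\rho_0)(k\rho_0)^{-4}$. By (2.4), $|\mathcal LZ^m|\lesssim M^a\Theta$ on the balls of our ring.

Outside these balls, $|\mathcal LZ^m|\lesssim(1+V)\,\alpha\sum_l\rho_l^{1-n}$. On the balls of the other rings this is $O(\sigma(1+V))$, and elsewhere $V$ is bounded. The function $\rho_0^{1-n}$ is bounded in $L^1$. The square of its $L^r$ norm outside $B_0$ is $O(1)$ for $n=3$ and $O(k^{n-4}\log^2k)$ for $n\ge4$. The first two estimates now follow from (2.4) and $\|V\|_r\lesssim1$.

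Now let $n=3$ and $x\in F$. Regard $U_{\mu,\xi}(x)$ as a function of the angle of $\xi\in C$. Three integrations by parts show that its Fourier coefficients satisfy $|c_j|\lesssim\alpha\delta^{-4}|j|^{-3}$. Since $D_l=U_l(1+O(\mu^2\rho_l^{-2}))$,
$$Y^m(x)=k\sum_{j\equiv-m\ (k)}\Big(1+\frac jm\Big)c_j+O(\sigma\mu^2\delta^{-3}),\qquad T^0(x)=k\sum_{j\equiv0\ (k)}\mathrm ij\,c_j .$$
In each sum only terms with $|j|\ge k/2$ survive. So both functions are $O(\alpha\delta^{-4}/k)=O(\alpha)$. The same argument applies to $x$-derivatives at a fixed distance from $C$.

It follows that $|\mathcal L\psi|\lesssim\alpha(1+V)$ on $F$. The tube $S^n\setminus F$ has volume $O(k^{-1/2})$, and $\rho_l^{-2}$ is bounded in $L^{5/4}$. By Hölder's inequality, the part of the tube outside the balls contributes $O(k^{-1/60})$ to the $L^{6/5}$ norm. The balls contribute $O(\|\Theta\|_r)=O(k^{-1/20})$. ∎

### 6.2. Matrix entries

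**Lemma 10.** *There is $\kappa=\kappa(n)>0$ such that, for $l\ne0$ and $Z,Z'$ of orders $a,b$,*
$$Q(Z_0,Z_l')=\kappa\alpha^2\,\Gamma_{ZZ'}(\theta_l)+O\big(\alpha^2d_l^{2-n-a-b}\varepsilon_l\big),\qquad\varepsilon_l=k^{-1/2}+d_l .$$
*Here, for real $e,e'$,*
$$\Gamma_{DD}=-K,\quad\Gamma_{DT}=-K',\quad\Gamma_{TD}=K',\quad\Gamma_{TT}=K'',\quad\Gamma_{N^eN^{e'}}=-\frac{\nu K}{1-\cos\theta}\,e\cdot e' .$$
*Also $|Q(D_0)|\lesssim\alpha/k$.*

*For $n=3$ the same expansion holds for $Q^F$, with errors $\varepsilon_l'$ in place of $\varepsilon_l$ that satisfy $\sum_{l\ne0}\varepsilon_l'/d_l=o(k)$. Moreover $Q^F(D_0)=o(k\alpha^2)$.*

*Proof.* Write $d=d_l$. Both $\int V_0Z_0Z'_l$ and $\int V_lZ_0Z'_l$ equal $\langle Z_0,Z'_l\rangle$. Hence
$$Q(Z_0,Z'_l)=-\langle Z_0,Z'_l\rangle-\int(V-V_0-V_l)Z_0Z'_l . \tag{6.1}$$

*The first term.* The conformal group acts on the vectors $\mu^{-1}(1,\sqrt{1-\mu^2}\,\xi)$ by Lorentz transformations. So $\langle U_{\mu,\xi},U_{\mu',\xi'}\rangle$ depends only on
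$$\zeta=\frac{1-\sqrt{1-\mu^2}\sqrt{1-\mu'^2}\;\xi\cdot\xi'}{\mu\mu'} .$$
Taking $\mu'=1$ shows that it equals $\zeta^{-\nu}I(\sqrt{1-\zeta^{-2}})$, where $I(\tau)=\int_{S^n}(1-\tau x_1)^{-\nu}$.

The number $\kappa=I(1)$ is finite. As $\tau\to1$, we have $|I'|\lesssim|\log(1-\tau)|$ and $|I''|\lesssim(1-\tau)^{-1}$. Therefore
$$(\zeta\partial_\zeta)^j\big[I(\sqrt{1-\zeta^{-2}})-\kappa\big]=O(1/\zeta),\qquad j=0,1,2.$$
It follows that
$$\langle U_{\mu,\xi},U_{\mu',\xi'}\rangle=\kappa(\mu\mu')^\nu(1-\xi\cdot\xi')^{-\nu}\big(1+O(\mu^2/d^2)\big)$$
near the parameters under consideration. This expansion may be differentiated once in the parameters of each bubble, with each derivative in a centre costing a factor $1/d$. This gives the main terms, with relative error $O(k^{-2})$.

*The integral in (6.1).* We measure it in units of $\alpha^2d^{2-n-a-b}$ and split it into four parts.

* Consider $V-V_0$ on $B_0$. By (4.2) and (2.4), $\int_{B_0}|V-V_0||Z_0|\lesssim\alpha k^{-1/2}$. So this part contributes $O(k^{-1/2})$. The same holds for $V-V_l$ on $B_l$.
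* Consider the balls $B_j$ with $j\ne0,l$. One of $d_j,d_{j-l}$ is at least $d/2$, so
$$\sum_{j\ne0,l}d_j^{2-n-a}d_{j-l}^{2-n-b}\lesssim S\,kd\cdot d^{2-n-a-b}.$$
By (2.3), these balls contribute $o(d)$.
* The balls of the other rings contribute $o(d)$, since $|Z_0Z'_l|\lesssim\alpha^2$ there.
* What remains of $V-V_0-V_l$ is bounded. It contributes $O(d)$, because $\int\rho_0^{2-n-a}\rho_l^{2-n-b}\lesssim d^{3-n-a-b}$.

*The diagonal entry.* We have $Q(D_0)=\int(V_0-V)D_0^2$. The ball $B_0$ gives at most $C\int_{B_0}\Theta'U_0\lesssim\alpha k^{-2}(k\mu)^{\beta-2}$. The other balls of the ring give $o(\alpha/k)$ by (2.3). The rest gives $O(\alpha^2k^{n-3})$. Each of these is $O(\alpha/k)$.

*The form $Q^F$.* On $F$, the factor in the integral in (6.1) becomes $-V_0-V_l=o(1)$, which contributes $o(d)$. The bounded part is now supported in a tube whose volume tends to zero. Its contribution is still $O(d)$, and it is $o(1)$ uniformly for $d\ge\eta$, for each fixed $\eta>0$. Hence
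$$\sum_{l\neq0}\varepsilon'_l/d_l\lesssim k^{1/2}\log k+\eta k+o(k)$$
for every $\eta$, as required. Finally, $Q^F(D_0)-Q(D_0)=O(\alpha^2\delta^{-2})$. ∎

### 6.3. Modes generated by rotations

The diagonal entries for $T$ and $N^e$ will be determined by rotation invariance.

**Lemma 11.** *We have $Q(T^0)=o(\sigma)$, and $Q(N^{e,1})=o(\sigma)$ for real $e$. If $n=3$, then $Q(T^0)=o(\sigma^2)$.*

*Proof.* Let $\Psi$ be $T^0$ or $\operatorname{Re}N^{e,1}$. Note that $Q(N^{e,1})=2Q(\operatorname{Re}N^{e,1})$. In both cases $\Psi=X\sum_lU_l$ for a rotation field $X$ that does not depend on $k$. Put $v=u-1+\sum_lU_l$. Since $\mathcal L(Xu)=0$,
$$Q(\Psi)=\int Xv\,\mathcal L\Psi .$$
Fix a cutoff $\chi$ that equals $1$ near $C$ and is supported away from the other circles.

Write $Pv=f(u)-1+\sum_l U_l^p=h_1+h_2$, where $h_1$ is the restriction to the balls of our ring. By (4.2), $|h_1|\lesssim\Theta'$. So $\|XP^{-1}h_1\|\lesssim\|\Theta'\|_2$ by the $H^2$ estimate for $P$. The function $h_2$ tends to $0$ in $L^1$ and is bounded near $\operatorname{supp}\chi$. So $\nabla P^{-1}h_2\to0$ uniformly on $\operatorname{supp}\chi$. Therefore
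$$\Big|\int\chi\,Xv\,\mathcal L\Psi\Big|\lesssim\|\Theta'\|_2\|\mathcal L\Psi\|_r+o(1)\|\mathcal L\Psi\|_1 .$$

Let $\omega\lesssim\sigma$ be the $C^3$ norm of $\Psi$ on $\operatorname{supp}(1-\chi)$. Since $Xv=Xu+\Psi$,
$$Xv\,\mathcal L\Psi=X(u-1)\,P\Psi-X(f(u)-1)\,\Psi+\Psi\mathcal L\Psi .$$
Multiply by $1-\chi$ and integrate the first two terms by parts. As $u$ and $f(u)$ tend to $1$ in $L^1$, the result is $o(\omega)+O(\omega^2)$.

Now (2.4) and Lemma 9 give $Q(\Psi)=o(\sigma)$. For $n=3$ and $\Psi=T^0$ they give $Q(\Psi)=O(k^{-1/60})=o(\sigma^2)$. ∎

### 6.4. A trigonometric inequality

For $m\ne0$ put
$$\Sigma_m=\sum_{l\ne0}\Big[K\cos m\theta+\frac{2K'\sin m\theta}{(n-2)m}+\frac{K''(1-\cos m\theta)}{(n-2)^2m^2}\Big]_{\theta=\theta_l}.$$

**Lemma 12.** *For large $k$ and $1\le|m|\le k/2$, we have $\Sigma_m\le-ck^{n-2}$.*

*Proof.* We may assume $m>0$.

*Case $n\ge4$.* Put $x=2\pi m/k\in(0,\pi]$. The terms $l$ and $k-l$ agree. For $l\le k/2$, the $l$-th term is $O((k/l)^{n-2})$, uniformly in $m$. Also $K(\theta)=2^\nu\theta^{2-n}(1+O(\theta^2))$, and this expansion can be differentiated. By dominated convergence, uniformly in $m$,
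$$2^{-\nu-1}\Big(\frac{2\pi}k\Big)^{n-2}\Sigma_m=\Phi(x)+o(1),\qquad\Phi=g''-\frac{2g'}x+\frac{n-1}{n-2}\,\frac g{x^2},$$
where $g$ is the function in (1.2).

The function $g''$ is strictly decreasing on $(0,\pi]$, because
$$g''(x)=\sum_{l\ge1}\frac{\cos lx}{l^{n-2}}=\frac1{2(n-3)!}\int_0^\infty s^{n-3}\Big(\frac{\sinh s}{\cosh s-\cos x}-1\Big)ds .$$
Hence $xg'-g=\int_0^xyg''(y)\,dy>\frac12x^2g''(x)$. Since $g\ge1-\cos x\ge2x^2/\pi^2$, we obtain
$$\Phi(x)<-\frac{n-3}{n-2}\,\frac{g(x)}{x^2}\le-\frac1{\pi^2}.$$

*Case $n=3$.* The bracket defining $\Sigma_m$ is the second derivative of
$$\frac{K(\theta)(1-\cos m\theta)}{m^2}=\frac{\sqrt2}{m^2}\sum_{j=0}^{m-1}\sin\big((j+\tfrac12)\theta\big).$$
Summing over $l=1,\dots,k-1$ gives the exact formula
$$\Sigma_m=-\frac{\sqrt2}{m^2}\sum_{j=0}^{m-1}(j+\tfrac12)^2\cot\frac{(j+\frac12)\pi}k .$$
All the cotangents are positive. Those with $j+\frac12\le m/2$ are $\gtrsim k/(j+\frac12)$. Thus $\Sigma_m\le-ck$. ∎

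*Remark.* Completing the square gives $g''-\frac{n-2}{n-1}(g')^2/g\le\Phi$. So (1.2) holds for all $n\ge4$. It also holds for $n=3$, because $g''=-\log(2\sin\frac x2)$ is again strictly decreasing, which gives $\Phi<0$.

### 6.5. Proof of Proposition 8

Put
$$\Lambda_m=\sum_{l\ne0}d_l^{-n}\min(1,M^2d_l^2),\qquad\lambda_m=k\alpha^2\Lambda_m .$$
Then $\Lambda_m\asymp M^2k^{n-2}$ for $n\ge4$, and $\Lambda_m\asymp M^2k\log(k/M)$ for $n=3$. It follows that
$$\Lambda_m\gtrsim MS,\qquad\lambda_m\gtrsim\sigma,\qquad\lambda_m\gtrsim M^2k^{3-n}/\log^2k .$$
For $m\ne0$ we also have $\sum_{l\ne0} d_l^{-n}(1-\cos m\theta_l)\asymp\Lambda_m$. The lower bound comes from the terms $1\le l\le k/(2M)$.

Splitting the sums at $d_l=\eta$ and using $k=o(S)$ gives
$$\sum_{l\neq0} d_l^{-n}\min(1,M^2d_l^2)\,\varepsilon_l=o(\Lambda_m),\qquad\sum_{l\ne0} d_l^{2-n}\varepsilon_l=o(S). \tag{6.2}$$

By Lemma 9 and (5.1), the difference $\widehat Q-Q$ is:

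* $o(\lambda_m)$ on $T^m$ and $N^{e,m}$;
* $o(\sigma)$ on $D^0$ and $Y^m$;
* $o(\sigma^2)$ on $Y^m$ when $n=3$.

So it suffices to estimate $Q$ to these accuracies. Rotation invariance gives
$$Q(Z^m,Z'^m)=k\sum_le^{-\mathrm im\theta_l}Q(Z_0,Z'_l).$$
By reflection, the $DD$, $TT$ and $NN$ entries are even in $l$, while the $DT$ and $TD$ entries are odd.

**The mode $D^0$.** Lemma 10 and (6.2) give $Q(D^0)=-\kappa k\alpha^2S+o(\sigma)\le-c\sigma$.

**The modes $T^m$, $m\ne0$.** Subtracting $Q(T^0)$ removes the diagonal entry. By Lemmas 10 and 11 and (6.2),
$$Q(T^m)=-\kappa k\alpha^2\sum_{l\ne0}K''(\theta_l)(1-\cos m\theta_l)+o(\lambda_m).$$
Since $K''=\nu(\nu+1+\nu\cos\theta)(1-\cos\theta)^{-\nu-1}$, we have $K''(\theta_l)\asymp d_l^{-n}$. So $Q(T^m)\le-c\lambda_m$.

**The modes $N^{e,m}$.** The real matrices $Q(N_0^e,N_l^{e'})$ are symmetric in $(e,e')$, by rotation and reflection invariance. So it suffices to estimate $Q$ for real $e$. Subtracting $Q(N^{e,1})$ gives
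$$Q(N^{e,m})=\kappa\nu k\alpha^2A_m+o(\lambda_m),\qquad A_m=\sum_{l\ne0}K(\theta_l)\Big(\frac{1-\cos m\theta_l}{1-\cos\theta_l}-1\Big).$$
We have $A_0=-S$, which settles $m=0$.

For $m\ne0$ we have $A_m\ge c\Lambda_m-S$. Since $\Lambda_m\gtrsim MS$, this is $\gtrsim\Lambda_m$ once $|m|$ exceeds a fixed number. For each of the finitely many remaining $m$ with $|m|\ge2$, we have $A_m=(m^2-1+o(1))S\gtrsim\Lambda_m$, because the weights $K(\theta_l)/S$ concentrate at $\theta=0$.

**The modes $Y^m$.** Expand $Q(Y^m)$ using the parities above, and subtract $Q(T^0)$ in the $TT$ term. Since $|\sin m\theta_l|\lesssim|m|d_l$ and $1-\cos m\theta_l\lesssim m^2d_l^2$, we obtain
$$Q(Y^m)=-\kappa k\alpha^2\Sigma_m+kQ(D_0)+\frac{Q(T^0)}{(n-2)^2m^2}+O\Big(k\alpha^2\sum_{l\ne0}d_l^{2-n}\varepsilon_l\Big). \tag{6.3}$$
For $n\ge4$, the first term is at least $c\sigma$ by Lemma 12, and the others are $o(\sigma)$.

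For $n=3$, use (6.3) for $Q^F$, which has the same symmetries, with $\varepsilon_l'$ in place of $\varepsilon_l$. By Lemma 9, $Q^F-Q=O(\alpha^2)$ on $Y^m$ and on $T^0$. The first term is at least $c\sigma^2$ by Lemma 12. The others are $o(\sigma^2)$ by Lemmas 10 and 11. ∎

## 7. Proof of Theorem 1(b)

Decompose functions according to the characters of the subgroup $\prod_i\mathbb Z/k_i$ of $G$. We call these characters *frequencies* and write them as $(m_1,\dots,m_J)$. Different frequencies are orthogonal for $\widehat Q$.

For the modes $D^m$, $T^m$ and $Y^m$ of ring $i$, the $i$-th entry is $m$ and all others vanish. The mode $N^{e,m}$ of ring $i$ is a sum of components with $i$-th entry $m$. Each component has at most one other nonzero entry, which equals $\pm1$.

Within ring $i$, the $N$-modes are $\widehat Q$-orthogonal to the $D$- and $T$-modes. Indeed, the factors of $G$ other than the $i$-th fix the latter modes, and together they fix no nonzero $e$.

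### Step 1. Positive directions

Take the modes in Proposition 8(2) for all rings. Modes from different rings have different frequencies, by the description above. So $Q$ is positive definite on a subspace of $E_0$ of dimension
$$n_+=\sum_i\big[(k_i-1)+(n-1)(k_i-3)\big].$$

### Step 2. Negative directions from single rings

Take the modes in Proposition 8(1) for all rings. Each $T^m$ with $|m|\ge2$ is $\widehat Q$-orthogonal to all the others.

Let $\psi$ and $\psi'$ be among the remaining modes $D^0,N^{e,0},T^{\pm1}$ of two different rings, with parameters $\sigma$ and $\sigma'$. Take fixed cutoffs $\chi,\chi'$ with disjoint supports, equal to $1$ near the respective circles. Then
$$Q(\chi\psi,\chi'\psi')=0,\qquad\|(1-\chi)\psi\|\lesssim\sigma,\qquad\|(1-\chi')\psi'\|\lesssim\sigma'.$$
By (5.1) and Lemma 9,
$$|\widehat Q(\psi,\psi')|\lesssim(\sigma+\|L\psi\|)(\sigma'+\|L\psi'\|)=o(\sqrt{\sigma\sigma'}).$$
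These modes span a space of bounded dimension, so the diagonal terms dominate. Hence $Q$ is negative definite on a subspace of $E_0$ of dimension $\sum_i(k_i+n-1)$. Every frequency occurring in this subspace has at most one nonzero entry.

### Step 3. Negative directions from pairs of rings

Fix $i\ne j$. Consider
$$w=(x_{2i}\partial_{2j}-x_{2j}\partial_{2i})u,\qquad\Omega=\{x\in S^n:\ x_{2i}>0,\ x_{2j}>0\}.$$
Then $\mathcal Lw=0$. Also $w$ is odd in both $x_{2i}$ and $x_{2j}$, so it vanishes on $\partial\Omega$.

Choose $\xi\in\Xi_i$ with $x_{2i}(\xi)\ge\frac12$. By (4.1), $w>0$ at the point $\exp_\xi(\mu_ie_{2j})\in\Omega$. Exchanging $i$ and $j$ gives a point of $\Omega$ where $w<0$. Since $\Omega$ is connected, the first Dirichlet eigenvalue of $\mathcal L$ on $\Omega$ is negative.

By odd reflection, $Q$ takes a negative value on the space of functions odd in both variables. Hence $L$ has an eigenfunction $\phi\in E_-\oplus E_0$ with negative eigenvalue that is odd in both variables.

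We locate $\phi$ using Lemma 7. A vector of $\mathcal M_-\oplus\mathcal M_0$ that is odd under both reflections is a combination of the modes $N^{e_{2j},m}$ of ring $i$ and $N^{e_{2i},m}$ of ring $j$, with $m\neq0$. So every frequency of $\phi$ has $(m_i,m_j)=(m,\pm1)$ or $(\pm1,m)$ with $m\ne0$, and all other entries zero.

If $|m|\ge2$, such a frequency has multiplicity one in $\mathcal M_-\oplus\mathcal M_0$. By Proposition 8(2), $Q$ is positive on the corresponding line of $E_0$. But each nonzero frequency component of $\phi$ is an eigenfunction with negative eigenvalue. So these components vanish.

Therefore $\phi$ has a nonzero component with $(m_i,m_j)=(\pm1,\pm1)$, and this component lies in $E_0$. The two reflections permute these four frequencies transitively. So each of the four carries a negative eigenvalue of $L$ in $E_0$.

These frequencies are different for different pairs $\{i,j\}$, and none of them occurs in Step 2. Hence $Q$ is negative definite on a subspace of $E_0$ of dimension
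$$n_-=\sum_i(k_i+n-1)+2J(J-1).$$
Since $\dim E_0=(n+1)(1+\sum k_i)$, we conclude that
$$\dim\ker\mathcal L\le\dim E_0-n_+-n_-=n+1+J(2n+1-2J)=N_*-\frac{q(q-1)}2. \tag{7.1}$$

### Step 4. The rank

Suppose that, along the sequence, fields $X\in\mathfrak g$ satisfy $X\cdot u=0$ and converge to $X_\infty$. Since $u\to1$ in $L^1$, we get $\operatorname{div}X_\infty=0$. So $X_\infty\in\mathfrak{so}(n+1)$.

Rescale the identity $X\cdot u=0$ at $\xi\in\Xi$ and use (4.1). This gives $X(\xi)\cdot\nabla\mathbf U(y)\to0$ for $|y|\le1$, uniformly in $\xi$. So $X_\infty$ vanishes on every circle $C_i$. Hence it belongs to the algebra $\mathfrak{so}(q)$ of rotations of the last $q$ coordinates.

Apply this to orthonormal bases of $\{X:X\cdot u=0\}$. It shows that this space eventually has dimension at most $q(q-1)/2$. Therefore
$$\dim(\mathfrak g\cdot u)\ge N_*-\frac{q(q-1)}2 .$$
Since $\mathfrak g\cdot u\subset\ker\mathcal L$, comparison with (7.1) gives $\ker\mathcal L=\mathfrak g\cdot u$, with equality in (7.1).

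In particular, $L$ has exactly $n_-$ negative eigenvalues on $E_0$. Since $\dim E_-=1+\sum k_i$,
$$\operatorname{ind}(u)=\dim E_-+n_-=1+2\sum_ik_i+J(n+2J-3).$$
This proves Theorem 1. ∎

**Remark (bounded solutions).** The theorem of [MW] is phrased for bounded solutions of the linearized equation on $\mathbb R^n$, and Corollary 3 covers these too. On $S^n$, such a solution $\phi$ is $O(\operatorname{dist}(\cdot,o)^{2-n})$ near the pole $o$ of the projection. So $\mathcal L\phi=a\,\delta_o$ for some constant $a$. Pair this identity with $X\cdot u$, where $X$ is the dilation field. Since $(X\cdot u)(o)=\pm\nu u(o)\ne0$, we get $a=0$. Hence $\phi\in\ker\mathcal L$.

## References

[AP] A. Aftalion, F. Pacella, *Qualitative properties of nodal solutions of semilinear elliptic equations in radially symmetric domains*, C. R. Math. Acad. Sci. Paris 339 (2004).

[dMPP1] M. del Pino, M. Musso, F. Pacard, A. Pistoia, *Large energy entire solutions for the Yamabe equation*, J. Differential Equations 251 (2011), 2568–2597.

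[dMPP2] M. del Pino, M. Musso, F. Pacard, A. Pistoia, *Torus action on $S^n$ and sign-changing solutions for conformally invariant equations*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 12 (2013), 209–237.

[DKM] T. Duyckaerts, C. Kenig, F. Merle, *Solutions of the focusing nonradial critical wave equation with the compactness property*, arXiv:1402.0365.

[LiS] Y. Li, L. Sun, *Planar doubling nodal solutions to the Yamabe equation with maximal rank*, arXiv:2604.02978.

[LS] Z. Liu, L. Sun, *Nondegeneracy for double-crown nodal solution of Yamabe equation*, arXiv:2612.05784.

[MM] M. Medina, M. Musso, *Doubling nodal solutions to the Yamabe equation in $\mathbb R^n$ with maximal rank*, J. Math. Pures Appl. 152 (2021), 145–188.

[MMW] M. Medina, M. Musso, J. Wei, *Desingularization of Clifford torus and nonradial solutions to the Yamabe problem with maximal rank*, arXiv:1712.00326.

[MW] M. Musso, J. Wei, *Nondegeneracy of nonradial nodal solutions to Yamabe problem*, arXiv:1406.5938; published as *Nondegeneracy of nodal solutions to the critical Yamabe problem*, Comm. Math. Phys. 340 (2015), 1049–1107.

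[NP] S. L. N. Neves, A. Pistoia, *Nondegeneracy of low-energy nodal solutions to the Yamabe equation*, arXiv:2610.40960.
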